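\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\iy}{\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\const}{const}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{df}[thm]{Definition}
\allowdisplaybreaks

\begin{document}

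\begin{center}
{\large\bf Spectral data characterization for the Sturm-Liouville operator\\ on an arbitrary tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We find necessary and sufficient conditions for a sequence of eigenvalues and weight matrices to be the spectral data of a Sturm-Liouville operator on a given compact tree. The shape of the tree and the edge lengths are arbitrary, and the potential belongs to $L_2$ or to $W_2^{-1}$. Apart from conditions of asymptotic type there is only one requirement, which is linear in the weight matrices. For the star with equal edges, it replaces the completeness and diagonality conditions of Bondarenko's theorem.

\vspace{0.8cm}

\section{Introduction}

The purpose of this paper is to describe the set of spectral data of all Sturm-Liouville operators on a given compact metric tree. Such operators model vibrations and transport in branching structures (see \cite{BK13}).

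Uniqueness and reconstruction on trees are well understood. Belishev \cite{Bel04} recovered a tree from the eigenvalues and the boundary derivatives of the eigenfunctions. Brown and Weikard \cite{BW05} proved that the Weyl matrix determines the potential. Yurko \cite{Yur05} showed that all but one of its diagonal entries suffice and gave an algorithm, and Avdonin and Kurasov \cite{AK08} developed the leaf peeling method. Stability has been studied recently for trees \cite{Bon25} and for stars \cite{CB26,Kuz26}.

Much less is known about existence. The problem is overdetermined, so an arbitrarily small perturbation of the data can destroy solvability (see the discussion in \cite{Bon25}). Pivovarchik \cite{Piv07} obtained solvability conditions on a star for different data, which include the spectra of the separate edges. The work closest to ours is Bondarenko's paper \cite{Bon20} on the star with equal edges. There, data with the proper asymptotics are shown to come from a potential under two more hypotheses: a certain system of vector functions is complete, and the solution of the main equation of the inverse problem is diagonal. To check the second hypothesis, one has essentially to solve the inverse problem. In \cite{Bon21a} the approach was extended to matrix operators with $W_2^{-1}$-potentials and general self-adjoint boundary conditions. A graph fits that framework only after it has been divided into edges of one length, and its potentials still have to be singled out among all matrix potentials. We are not aware of a characterization of boundary spectral data for general trees, or even for stars with incommensurate edges.

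Let $G$ be a compact metric tree with boundary vertices $v_1,\dots,v_m$, $m\ge2$, total length $L$ and distance $d(\cdot,\cdot)$. Put $d_{jk}:=d(v_j,v_k)$ and $D:=\max d_{jk}$. Identify each edge $e$ with an interval $[0,l_e]$, take real $\si_e\in L_2(0,l_e)$, and consider the equations
\begin{equation}\label{eqv}
-(y^{[1]})'-\si_ey^{[1]}-\si_e^2y=\la y,\qquad y^{[1]}:=y'-\si_ey.
\end{equation}
This is the usual meaning of $-y''+\si_e'y=\la y$. For an endpoint $v$ of $e$, let $\partial_ey(v)$ be $y^{[1]}(0)$ if $v$ corresponds to $0$, and $-y^{[1]}(l_e)$ otherwise. At boundary vertices the index $e$ is omitted. At each internal vertex $v$ we impose the matching conditions
\begin{equation}\label{mc}
y\ \text{is continuous at}\ v,\qquad \sum_{e\ni v}\partial_ey(v)=h_vy(v),\qquad h_v\in\mathbb R.
\end{equation}
A \emph{solution on $G$} is a function satisfying \eqref{eqv} and \eqref{mc}. With the conditions $y(v_j)=0$, $j=\overline{1,m}$, we obtain a self-adjoint operator in $L_2(G)$ that is bounded below and has discrete spectrum. It depends only on the \emph{potential}
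$$
\langle q,f\rangle:=-\sum_e\int_0^{l_e}\si_ef'\,dx+\sum_vh_vf(v),\qquad f\in\mathring W_2^1(G).
$$
These functionals form the real space $W_2^{-1}(G)$. The representative $(\si,h)$ of $q$ is not unique: one may add a constant to $\si_e$ and correct $h$ at the ends of $e$. In particular, one can achieve $h=0$.

We call $q$ \emph{regular} if all $\si_e\in W_2^1(0,l_e)$. This is the classical case of equations $-y''+q_ey=\la y$, $q_e\in L_2(0,l_e)$, with $\de$-type conditions at the internal vertices. A regular potential with all $q_e$ constant is called a \emph{model} potential.

\begin{df}
Let $\Phi_k$ be the solution on $G$ with $\Phi_k(v_j)=\de_{jk}$. The \emph{Weyl matrix} is $M(\la):=[\partial\Phi_k(v_j)]_{j,k=1}^m$. A change of the representative adds a constant real diagonal matrix to $M$. We call every sum of $M$ and a constant real diagonal matrix \emph{a} Weyl matrix of $q$.
\end{df}

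Let $\la_1<\la_2<\dots$ be the distinct eigenvalues. The \emph{weight matrices} are
\begin{equation}\label{defal}
\al_n:=-\Res_{\la=\la_n}M(\la)=\sum_i(\partial f_i)(\partial f_i)^\dagger,\qquad \partial f:=[\partial f(v_j)]_{j=1}^m,
\end{equation}
where $\{f_i\}$ is a real orthonormal basis of the eigenspace of $\la_n$. The collection $\mathcal S:=\{\la_n,\al_n\}_{n\ge1}$ is the \emph{spectral data}.

\begin{ip}\label{ip}
Given the tree $G$ and the spectral data $\mathcal S$, find $q$.
\end{ip}

We give necessary and sufficient conditions for the solvability of Inverse Problem~\ref{ip} on every tree, both for regular and for distribution potentials. They are expressed through the response function $R(t)=\sum_n\al_n\sin(\sqrt{\la_n}\,t)/\sqrt{\la_n}$ and say the following:
\begin{itemize}
\item the eigenvalues have the unperturbed asymptotics;
\item $R$ has the singularities of a model problem on an interval slightly larger than $[-D,D]$;
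\item $R_{jk}(t)=0$ for $|t|<d_{jk}$, that is, a wave needs time $d_{jk}$ to travel from $v_k$ to $v_j$.
\end{itemize}
No completeness condition is needed, and no equation has to be solved. The nonlinear relations between the entries of the Weyl matrix of a tree turn out to be consequences of these conditions. We also show that the analogous statement is false if the data at one boundary vertex are discarded. We do not obtain a characterization of Yurko's smaller set of data, and we do not treat graphs with cycles.

The proof removes boundary edges one at a time, an idea used for reconstruction in \cite{Yur05,AK08}. On a single edge we apply the Gelfand-Levitan method \cite{GL51}, in the form given to it by Hryniv and Mykytyuk \cite{HM03} for distribution potentials. We also use the local relation between a Weyl function and its response function from \cite{Sim99,GS00,Rem02}. The role of the finite speed of propagation is familiar from the boundary control method \cite{Bel04}. The new difficulty is that our matrix is not known to come from a tree. We prove that it remains a Herglotz function after an edge is removed, use a count of poles to exclude extra eigenvalues, and then show that the removed edge can be attached to the rest only through the matching conditions~\eqref{mc}.

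Section~2 contains preliminaries, and Section~3 contains the main results. In Section~4 we estimate the Weyl matrix and prove necessity. Section~5 deals with one boundary edge, and sufficiency is proved in Section~6. Uniqueness and regular potentials are treated in Section~7. Section~8 shows that the conditions are sharp.

\section{Preliminaries}

We use the following {\bf notations.}
\begin{itemize}
\item $\la=\rho^2$, $\rho_n=\sqrt{\la_n}$, and $\dagger$ is the conjugate transpose.
\item The superscript $0$ marks objects related to $\si=0$, $h=0$. A tilde marks objects related to a second potential $\tilde q$.
\item In asymptotic statements, functions of $\la$ are taken at $\la=-\tau^2$, $\tau\to+\iy$. For matrices such statements are understood entrywise.
\item $\cO_b$ is the class of functions that are $O(\tau^\beta e^{-b\tau})$ for some $\beta$.
\item For $a>0$, $\cA_a$ is the class of functions $\int_{[0,a)}e^{-\tau t}d\nu(t)+\cO_a$, where $\nu$ is a finite complex measure. The subclass $\cH_a$ corresponds to $d\nu=\varphi\,dt$ with $\varphi\in L_2(0,a)$. A family belongs to $\cH_a$ \emph{uniformly} if the norms of the densities and the constants in the remainders are bounded.
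\item $C(x,\la)$ and $S(x,\la)$ are the solutions of \eqref{eqv} on an interval $[0,l]$ with $C(0)=S^{[1]}(0)=1$ and $C^{[1]}(0)=S(0)=0$. They satisfy $CS^{[1]}-C^{[1]}S=1$.
\end{itemize}

The next two propositions are known.

\begin{prop}[\cite{HM04}; {\cite[Theorem 2.1]{Bon21b}}; {\cite[Section 3]{Bon25}}]\label{prop:CS}
There is a bounded function $c(x)$ such that each of the functions
$$
C-\cos\rho x,\qquad \rho S-\sin\rho x,\qquad \rho^{-1}(C^{[1]}-c(x))+\sin\rho x,\qquad S^{[1]}-\cos\rho x
$$
has the form $\int_{-x}^xk(x,t)e^{i\rho t}dt$, with $\|k(x,\cdot)\|_{L_2}$ bounded for $x\in[0,l]$.
\end{prop}

Consequently, for every $a>0$ and uniformly in $x$,
\begin{equation}\label{CS}
e^{-\tau x}\begin{pmatrix}C-\cosh\tau x&\tau S-\sinh\tau x\\ \tau^{-1}C^{[1]}-\sinh\tau x&S^{[1]}-\cosh\tau x\end{pmatrix}\in\cH_a .
\end{equation}
The same holds for solutions normalized at the right endpoint.

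\begin{prop}[see {\cite[Section 3]{Bon25}}]\label{prop:Delta}
The eigenvalues, counted with multiplicity, are the zeros of an entire function $\Delta(\la)$ such that
$$
\rho^{m-1}\Delta(\rho^2)=\rho^{m-1}\Delta^0(\rho^2)+\int_{-L}^Lk(t)e^{i\rho t}dt,\qquad k\in L_2(-L,L).
$$
Here $\rho^{m-1}\Delta^0(\rho^2)$ is a finite sum of exponentials $e^{i\gamma\rho}$ with extreme exponents $\gamma=\pm L$, and its zeros are real.
\end{prop}

Let $\cN$ be the class of meromorphic matrix Herglotz functions whose poles are bounded below. These are the functions
\begin{equation}\label{herg}
M(\la)=A+B\la+\sum_n\al_n\Bigl(\frac1{\la_n-\la}-\frac{\la_n}{1+\la_n^2}\Bigr),\qquad \sum_n\frac{\|\al_n\|}{1+\la_n^2}<\iy,
\end{equation}
where $A=A^\dagger$, $B\ge0$, $\al_n\ge0$, and the sum may be finite or empty (see \cite{GT00}). If $M=O(\tau)$, then $B=0$. When the product converges, we put
$$
\Delta_M(\la):=\prod_n(1-\la/\la_n)^{\rank\al_n},
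$$
with $\la$ in place of $1-\la/\la_n$ if $\la_n=0$.

\begin{lem}\label{lem:alg}
(i) $\cA_a$ is an algebra, $\cH_a$ is an ideal in it, and $\tau^{-1}\in\cH_a$. Elements of $\cH_a$ tend to zero. An element of $\cA_a$ with a nonzero limit is invertible in $\cA_a$.

(ii) If $0<b\le a$ and $\int_{[0,a)}e^{-\tau t}d\nu\in\cO_b$, then $\nu=0$ on $[0,b)$. Hence, for $b<a$,
$$
\cA_a\cap\cO_b=e^{-b\tau}\cA_{a-b},\qquad \cH_a\cap\cO_b=e^{-b\tau}\cH_{a-b}.
$$
\end{lem}

\begin{proof}
(i) Products correspond to convolutions, and the limit at $+\iy$ is $\nu(\{0\})$. If $\nu(\{0\})=0$, then $\int e^{-\tau_0t}d|\nu|<1$ for some $\tau_0$. The Neumann series $\sum\nu^{*n}$ then converges in this weighted norm, which gives invertibility.

(ii) The function $\int_{[0,b)}e^{z(b-t)}d\nu(t)$ is entire of exponential type. It is bounded for $\operatorname{Re}z\le0$ and grows at most polynomially on the positive axis. By the Phragm\'en-Lindel\"of theorem it is a polynomial. It tends to zero as $z\to-\iy$, so it vanishes.
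\end{proof}

Call a function $E(\la)$ \emph{tame} if $|E(\la)|\le c\,\bigl((1+|\la|)^2/|\im\la|\bigr)^\beta e^{c|\im\rho|}$ for some $c$ and $\beta\ge0$. Tame functions form a ring. It contains $C$, $S$, $C^{[1]}$, $S^{[1]}$ and the entries of the matrices \eqref{herg}.

\begin{lem}\label{lem:tame}
If $E$ is tame and entire, and $E(-\tau^2)\to0$, then $E\equiv0$.
\end{lem}

\begin{proof}
Averaging the subharmonic function $\log|E|$ over circles of radius one removes $|\im\la|$ from the estimate. Thus $E(\rho^2)$ is of exponential type and grows at most polynomially on both axes. It is a polynomial by the Phragm\'en-Lindel\"of theorem, and therefore zero.
\end{proof}

\begin{lem}\label{lem:dict}
Let $\{\la_n\}$ be a discrete real set that is bounded below, let $c,\nu_n\in\mathbb C$, and suppose that $\sum|\nu_n|/(1+\la_n^2)<\iy$. Put
$$
\mu(\la):=c+\sum_n\nu_n\Bigl(\frac1{\la_n-\la}-\frac{\la_n}{1+\la_n^2}\Bigr),\qquad r(t):=\sum_n\nu_n\frac{\sin\rho_nt}{\rho_n}.
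$$
The second series converges in the sense of distributions on $\mathbb R$. For every $b>0$:

(i) $r=0$ on $(-b,b)$ if and only if $\mu\in\const+\cO_b$;

(ii) $r\in W_2^{-1}(-b,b)$ if and only if $\tau^{-1}\mu\in\cH_b$;

(iii) $r\in L_2(-b,b)$ if and only if $\mu\in\const+\cH_b$;

(iv) if $\mu=-\tau+\tau\int_0^b\varphi(t)e^{-\tau t}dt+\cO_b$ with $\varphi\in L_2(0,b)$, then $r=(-2\de+\varphi)'$ on $(-b,b)$, where $\varphi$ is extended evenly.
\end{lem}

\begin{proof}
The series
$$
Z(t):=\sum_n\nu_n\Bigl(\frac{t^2}{2\la_n(1+\la_n^2)}-\frac{1-\cos\rho_nt}{\la_n^2}\Bigr)
$$
converges locally uniformly; a term with $\la_n=0$ is defined by continuity. Its sum is even, grows at most exponentially, and satisfies
$$
Z(0)=0,\qquad Z'''=r,\qquad \mu(-\tau^2)=c+\tau^3\int_0^\iy Z(t)e^{-\tau t}dt.
$$
By Lemma~\ref{lem:alg}(ii), the restriction of $Z$ to $[0,b]$ and the class of $\mu-c$ modulo $\cO_b$ determine each other. The conditions on $r$ in (i)--(iii) mean, respectively, that on $[0,b]$ we have $Z=\const\cdot t^2$; $Z\in W_2^2$ and $Z'(0)=0$; $Z\in W_2^3$ and $Z'(0)=0$. Integration by parts gives (i)--(iii). In (iv) we get $Z(t)=-|t|-ct^2/2+\int_0^{|t|}(|t|-s)\varphi(s)\,ds$ on $(-b,b)$.
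\end{proof}

\section{Spectral Data Characterization}

Let $SD$ be the class of collections $\mathcal S=\{\la_n,\al_n\}_{n\ge1}$ in which the real numbers $\la_n$ increase strictly to $+\iy$, the $\al_n$ are nonzero nonnegative Hermitian $m\times m$ matrices, and $\sum\|\al_n\|/(1+\la_n^2)<\iy$. For $\mathcal S\in SD$, let $\theta_1^2\le\theta_2^2\le\dots$ be the sequence in which each $\la_n$ is repeated $\rank\al_n$ times, with $\theta_p>0$ for large $p$. Define the distribution
$$
R(t):=\sum_{n=1}^\iy\al_n\frac{\sin\rho_nt}{\rho_n},\qquad t\in\mathbb R .
$$

\begin{prop}[Necessity]\label{prop:nc}
The spectral data of every $q\in W_2^{-1}(G)$ belong to $SD$ and satisfy the following conditions for every $a>0$.
\begin{enumerate}
\item \textsc{(Eigenvalues)} $\theta_p-\theta_p^0\to0$ as $p\to\iy$.
\item \textsc{(Smoothness)} $R-R^0\in W_2^{-1}(-a,a)$.
\item \textsc{(Delay)} $R_{jk}=0$ on $(-d_{jk},d_{jk})$ for all $j\ne k$.
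\end{enumerate}
\end{prop}

\begin{thm}[Sufficiency]\label{thm:sc}
Let $\mathcal S\in SD$ satisfy conditions 1--3 with some $a>D$. Then $\mathcal S$ is the spectral data of a unique potential $q\in W_2^{-1}(G)$. This remains true if condition~1 is weakened to
\begin{equation}\label{weak}
\liminf_{p\to\iy}\,(\theta_p-\theta_p^0)>-\pi/L.
\end{equation}
\end{thm}

\begin{thm}[Regular potentials]\label{thm:reg}
Fix $a>D$. A collection $\mathcal S\in SD$ is the spectral data of a regular potential if and only if it satisfies condition~1 (or \eqref{weak}), condition~3, and
\begin{enumerate}
\item[$2'$.] $R-\tilde R\in L_2(-a,a)$ for some model potential $\tilde q$.
\end{enumerate}
\end{thm}

Condition~3 can be stated without distributions. If all $\la_n\ne0$, it says that the absolutely convergent series $\sum_n\al_{n,jk}(1-\cos\rho_nt)/\la_n^2$ is a constant multiple of $t^2$ on $[0,d_{jk}]$.

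In the setting of \cite{Bon20} we obtain the following improvement of Theorem~3.4 of that paper.

\begin{cor}[Star-shaped graph]\label{cor:star}
Let $G$ be the star with $m$ edges of length $\pi$. Let $\mathcal S$ be data of the class considered in \cite{Bon20} that satisfy the \textsc{Asymptotics} condition of \cite[Theorem~3.4]{Bon20}. Then $\mathcal S$ is the spectral data of a regular potential if and only if the matrix $R(t)$ is diagonal on $(-2\pi,2\pi)$.
\end{cor}

These results are derived from a characterization of Weyl matrices.

\begin{thm}[Weyl matrices]\label{thm:weyl}
Fix $a>D$. An $m\times m$ matrix function $M\in\cN$ is a Weyl matrix of some $q\in W_2^{-1}(G)$ if and only if
\begin{enumerate}
\item[(A)] $\tau^{-1}(M-M^0)\in\cH_a$;
\item[(B)] $M_{jk}\in\cO_{d_{jk}}$ for $j\ne k$;
\item[(C)] the product $\Delta_M$ converges and $\Delta_M(-\tau^2)=o(\tau^{3-m}e^{L\tau})$.
\end{enumerate}
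\end{thm}

\section{Estimates}

This section is devoted to the direct problem. On an edge of length $l$, the matrix
$$
\Lambda_e:=\frac1{S(l)}\begin{pmatrix}-C(l)&1\\1&-S^{[1]}(l)\end{pmatrix}
$$
maps the values of a solution at the two ends to the values of $\partial_ey$ there. Let $\Lambda:=\sum_e\Lambda_e-\diag\{h_v\}$, a matrix indexed by the vertices, where $h_v:=0$ on the boundary. Write $\mathrm B$ and $\mathrm I$ for the sets of boundary and internal vertices. Then
\begin{equation}\label{schur}
[\Phi_k(w)]_{w\in\mathrm I,\,k=\overline{1,m}}=-\Lambda_{\mathrm{II}}^{-1}\Lambda_{\mathrm{IB}},\qquad
M=\Lambda_{\mathrm{BB}}-\Lambda_{\mathrm{BI}}\Lambda_{\mathrm{II}}^{-1}\Lambda_{\mathrm{IB}}.
\end{equation}

\begin{lem}\label{lem:dir}
Let $q\in W_2^{-1}(G)$ and $a>0$. Then $M\in\cN$, $\tau^{-1}M\in\cA_a$, and (A), (B) hold. For $w\in\mathrm I$ and $j\ne k$,
\begin{equation}\label{lead}
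\Phi_k(w)=(c_k(w)+o(1))e^{-\tau d(v_k,w)},\qquad M_{jk}=(c_{jk}+o(1))\,\tau e^{-\tau d_{jk}}.
\end{equation}
Here $c_k(w)$ is the product of the numbers $2/\deg u$ over the internal vertices $u$ of the path $[v_k,w]$, and $c_{jk}>0$ does not depend on $q$. If $[0,\ell]$ is an initial segment of the edge issuing from $v_j$, then
\begin{equation}\label{decay}
\Phi_j(\ell),\ \Phi_j^{[1]}(\ell)\in\cO_\ell,\qquad M^0_{jj}\in-\tau+\cO_{2\ell}.
\end{equation}
\end{lem}

\begin{proof}
For the solution $y$ on $G$ with boundary values $u\in\mathbb C^m$, Green's formula gives $\im(u^\dagger Mu)=\im\la\,\|y\|^2$. Hence $M\in\cN$.

By \eqref{CS} and Lemma~\ref{lem:alg}, we have $\tau^{-1}\Lambda\in\cA_a$ and $\tau^{-1}(\Lambda-\Lambda^0)\in\cH_a$. Moreover, $\tau^{-1}\Lambda_{\mathrm{II}}\to-\diag\{\deg w\}$, so this matrix is invertible over $\cA_a$. Now \eqref{schur} gives $\tau^{-1}M\in\cA_a$ and (A).

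Two vertices of a tree are joined by exactly one path. By Cramer's rule, the corresponding entry of $(-\Lambda_{\mathrm{II}})^{-1}$ equals the product of the numbers $1/S_e(l_e)\sim2\tau e^{-\tau l_e}$ along that path, multiplied by the principal minor of $-\Lambda_{\mathrm{II}}$ complementary to the path and divided by $\det(-\Lambda_{\mathrm{II}})$. This yields \eqref{lead} and (B).

Finally, consider on the edge issuing from $v_j$ the solutions with end values $(1,0)$ and $(0,1)$. By \eqref{CS} they are $O(e^{-\tau x})$ and $O(1)$, and their quasi-derivatives obey the same estimates with an extra factor $\tau$. Together with \eqref{lead}, this gives the first part of \eqref{decay}. The second part follows from $M^0_{jj}=-\tau\coth\tau\ell+\tau\Phi_j^0(\ell)/\sinh\tau\ell$.
\end{proof}

\begin{lem}\label{lem:eig}
For $q\in W_2^{-1}(G)$, the rank of $\al_n$ is the multiplicity of $\la_n$, and
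\begin{equation}\label{Dasym}
|\Delta_M(-\tau^2)|\asymp\tau^{1-m}e^{L\tau},\qquad \theta_p^0=\pi p/L+O(1),\qquad \theta_p-\theta_p^0\to0.
\end{equation}
\end{lem}

\begin{proof}
A solution on $G$ with zero Cauchy data at all boundary vertices vanishes, as one sees by moving inward edge by edge. So \eqref{defal} gives the claim about the rank. By Hadamard's theorem, $\Delta_M=\const\cdot\Delta$, and Proposition~\ref{prop:Delta} gives the first relation in \eqref{Dasym}.

The exponential sum $\rho^{m-1}\Delta^0(\rho^2)$ is a function of sine type $L$ (see \cite{Lev96}). Its zeros are therefore $\pi p/L+O(1)$, and its modulus is at least $c_\varepsilon e^{L|\im\rho|}$ at distance $\ge\varepsilon$ from them. The integral in Proposition~\ref{prop:Delta} is $o(e^{L|\im\rho|})$. Rouch\'e's theorem, applied to large circles and to the components of the $\varepsilon$-neighborhood of the zeros, gives the last relation.
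\end{proof}

Lemmas~\ref{lem:dir} and~\ref{lem:eig} prove necessity in Theorem~\ref{thm:weyl}. Combined with Lemma~\ref{lem:dict}(i),(ii), they prove Proposition~\ref{prop:nc}.

\section{Solvability on a Boundary Edge}

In this section and the next, $M\in\cN$ satisfies (A)--(C) with $a>D$, and $\la_n,\al_n$ are given by \eqref{herg}. Merging two edges at a vertex of degree two changes neither $W_2^{-1}(G)$ nor the Weyl matrices, so we assume that $G$ has no such vertices.

If $m\ge3$, number the boundary vertices so that the edge $e_1$ issuing from $v_1$ is a shortest boundary edge. Let $\ell$ be its length and put $J:=\{1\}$. If $m=2$, put $\ell:=L/2$ and $J:=\{1,2\}$. In both cases
\begin{equation}\label{ell}
2\ell\le d_{jk}<a,\qquad j\ne k .
\end{equation}
Since $M=O(\tau)$, we have $B=0$ in \eqref{herg}. By (A), (B), \eqref{lead} and Lemma~\ref{lem:alg}(ii),
\begin{equation}\label{offd}
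M_{jk}=M_{jk}^0\,(1+o(1)),\qquad j\ne k.
\end{equation}

\begin{lem}\label{lem:GL}
For each $j\in J$ there is a real $\si_j\in L_2(0,\ell)$ whose solutions $C_j$, $S_j$ have the following properties. First,
\begin{equation}\label{match}
C_j(\ell)+M_{jj}S_j(\ell)\in\cO_\ell.
\end{equation}
Second, for $f_j\in L_2(0,\ell)$ and $\hat f_j(\la):=\int_0^\ell f_jS_j\,dx$,
\begin{equation}\label{pars}
\sum_n\sum_{j,k\in J}\overline{\hat f_j(\la_n)}\,\al_{n,jk}\,\hat f_k(\la_n)=\sum_{j\in J}\|f_j\|^2.
\end{equation}
\end{lem}

\begin{proof}
Put $\check f(\la):=\int_0^\ell f(x)\rho^{-1}\sin\rho x\,dx$. Let $\nu_n$ and $r$ be as in Lemma~\ref{lem:dict}, and let $\Pi$ be an even distribution with $\Pi'=r$. Since $\rho^{-2}\sin\rho x\sin\rho t=\frac12\int_{x-t}^{x+t}\rho^{-1}\sin\rho s\,ds$, we have
\begin{equation}\label{form}
\sum_n\nu_n\check f(\la_n)\overline{\check g(\la_n)}=\frac12\iint\bigl(\Pi(x+t)-\Pi(x-t)\bigr)f(x)\overline{g(t)}\,dx\,dt,\qquad f,g\in C_0^\iy(0,\ell).
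\end{equation}
This form vanishes identically if and only if $r=0$ on $(-2\ell,2\ell)$; to see the direct implication, apply $\partial_x\pm\partial_t$ to the kernel.

\emph{Positivity.} By (A) and \eqref{decay}, $M_{jj}=-\tau+\tau\int_0^{2\ell}\varphi e^{-\tau t}dt+\cO_{2\ell}$ with a real $\varphi\in L_2(0,2\ell)$. Extend $\varphi$ evenly, and let $F$ be the Hilbert-Schmidt operator in $L_2(0,\ell)$ with kernel $F(x,t):=\frac12(\varphi(x+t)-\varphi(x-t))$. Lemma~\ref{lem:dict}(iv) and \eqref{form} give
$$
\sum_n\al_{n,jj}|\check f(\la_n)|^2=((I+F)f,f).
$$
By continuity this holds for all $f\in L_2(0,\ell)$. Suppose that the sum is zero, and take $k\ne j$. As $\al_n\ge0$, we get $\check f(\la_n)\al_{n,jk}=0$ for all $n$. So the tame function $\check fM_{jk}$ is entire. It tends to zero on the negative axis because $\ell<d_{jk}$, and it vanishes by Lemma~\ref{lem:tame}. By \eqref{offd}, $f=0$. Since $F$ is compact, $I+F\ge c>0$.

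\emph{Construction of $\si_j$.} The Gelfand-Levitan equation
$$
K(x,t)+F(x,t)+\int_0^xK(x,s)F(s,t)\,ds=0,\qquad 0<t<x\le\ell,
$$
is now uniquely solvable for every $x$. Put $\si_j(x):=-\varphi(2x)-2\int_0^xK(x,s)F(s,x)\,ds$, and let $K$ also denote the Volterra operator with this kernel. We claim that
\begin{equation}\label{fact}
S_j(\cdot,\la)=(I+K)\frac{\sin\rho\,\cdot}{\rho},\qquad (I+K)(I+F)(I+K^*)=I.
\end{equation}
For smooth even $\varphi$ this is the classical computation \cite{GL51}. Namely, $\si_j'=2\frac d{dx}K(x,x)$ and $K(x,0)=0$, and $K_{xx}-K_{tt}-\si_j'K$ vanishes because it solves the homogeneous equation. The operator $(I+K)(I+F)(I+K^*)-I$ vanishes because it is both triangular and self-adjoint.

In general, following \cite{HM03}, approximate $\varphi$ in $L_2$ by smooth even functions. The operators $I+F$ remain uniformly positive. The functions $F(x,\cdot)$, and hence $K(x,\cdot)$, converge in $L_2$ uniformly in $x$. So the functions $\si_j$ converge in $L_2$, the solutions $S_j$ converge uniformly, and \eqref{fact} passes to the limit.

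By \eqref{fact}, $\hat f=\check g$ for $g=(I+K^*)f$, and $\sum_n\al_{n,jj}|\hat f(\la_n)|^2=\|f\|^2$. By (B), \eqref{ell} and Lemma~\ref{lem:dict}(i), the form \eqref{form} with $\nu_n=\al_{n,jk}$, $j\ne k$, is zero. By continuity it is zero on all of $L_2(0,\ell)$. This proves \eqref{pars}.

\emph{Normalization.} Let $\mu_D:=-C_j(\ell)/S_j(\ell)$ be the Weyl function of the Dirichlet problem for $\si_j$ on $(0,\ell)$. Its spectral measure satisfies the same Parseval identity as $\{\la_n,\al_{n,jj}\}$. Since $I+K^*$ is bijective, the form \eqref{form} vanishes for the difference of the two measures. By Lemma~\ref{lem:dict}(i), $M_{jj}-\mu_D\in c+\cO_{2\ell}$ with $c\in\mathbb R$. Replacing $\si_j$ by $\si_j-c$ preserves $S_j$ and adds $c$ to $\mu_D$. After that \eqref{match} holds.
\end{proof}

For $u\in\mathbb C^m$ and $j\in J$ put
$$
y_j(x):=u_jC_j(x)+(Mu)_jS_j(x),\qquad U_j:=y_j(\ell),\qquad V_j:=y_j^{[1]}(\ell).
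$$
Thus $U_j$ and $V_j$ are linear forms in $u$ with meromorphic coefficients.

\begin{lem}\label{lem:peel}
(i) The coefficients of $e^{\tau\ell}(U_j-U_j^0)$ and of $\tau^{-1}e^{\tau\ell}(V_j-V_j^0)$ belong to $\cH_{a-2\ell}$.

(ii) The quantity $\sum_{j\in J}\overline{U_j}V_j+\sum_{k\notin J}\overline{u_k}(Mu)_k$ has nonnegative imaginary part for $\im\la>0$. It is real for real $\la\notin\{\la_n\}$.
\end{lem}

\begin{proof}
(i) By \eqref{match}, (B) and \eqref{ell},
\begin{equation}\label{yj}
y_j=u_j(C_j+\mu_DS_j)+\cO_{2\ell}\cdot S_j.
\end{equation}
The solution $C_j+\mu_DS_j$ is $O(e^{-\tau x})$, and its Cauchy data at $\ell$ are $0$ and $-1/S_j(\ell)$. Hence $U_j,V_j\in\cO_\ell$, and the same is true for $U_j^0,V_j^0$. On the other hand, (A) and \eqref{CS} show that $e^{-\tau\ell}(U_j-U_j^0)$ and $\tau^{-1}e^{-\tau\ell}(V_j-V_j^0)$ belong to $\cH_a$. It remains to apply Lemma~\ref{lem:alg}(ii) with $b=2\ell$.

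(ii) Consider the Hilbert space of sequences $z_n\in\mathbb C^m$ with $\|z\|^2=\sum z_n^\dagger\al_nz_n$, taken modulo null sequences. The sequence $z(\la):=\{u/(\la_n-\la)\}$ belongs to it, and $\im\la\,\|z(\la)\|^2=\im(u^\dagger Mu)$. Let $\mathcal U$ send $(f_j)_{j\in J}$ to the sequence of vectors with components $\hat f_j(\la_n)$ for $j\in J$ and zero otherwise. By \eqref{pars}, $\mathcal U$ is an isometry.

We claim that $\mathcal U^*z(\la)=(y_j)_{j\in J}$. For $j\in J$ and real $f_j\in L_2(0,\ell)$, put
$$
E(\la):=\sum_n\frac{\hat f_j(\la_n)(\al_nu)_j}{\la_n-\la}-\int_0^\ell f_j(x)y_j(x,\la)\,dx.
$$
The poles of the two terms cancel, so $E$ is entire. The series is bounded by $\|f_j\|\,\|z(\la)\|$, so $E$ is tame. As $\la\to-\iy$, we have $\|z(\la)\|\to0$, and $\|y_j\|\to0$ by \eqref{yj}. Lemma~\ref{lem:tame} gives $E\equiv0$, which is the claim.

Hence $\im\la\sum_{j\in J}\|y_j\|^2\le\im(u^\dagger Mu)$ for $\im\la>0$. Green's formula gives
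$$
\im\la\,\|y_j\|^2=\im\bigl(\overline{u_j}(Mu)_j\bigr)-\im\bigl(\overline{U_j}V_j\bigr),
$$
and both statements follow.
\end{proof}

The next lemma keeps track of the number of poles.

\begin{lem}\label{lem:count}
Let $\binom XY=\mathcal T\binom IM$, where $\mathcal T(\la)$ is a $2m\times2m$ matrix with tame entire entries and constant nonzero determinant. If $\det X\not\equiv0$ and $N:=YX^{-1}\in\cN$, then $\Delta_N=\const\cdot\Delta_M\det X$.
\end{lem}

\begin{proof}
Fix $\la_0\in\mathbb C$. For a meromorphic $2m\times m$ matrix, consider the smallest order at $\la_0$ of its $m\times m$ minors. By the Cauchy-Binet formula, multiplication by $\mathcal T$ does not change this number. The $m\times m$ minors of $\binom IM$ are, up to sign, the minors of $M$ of all sizes together with $1$. The pole of $M$ is at most simple, so the smallest order is $-\rank\Res_{\la_0}M$. Since $\binom XY=\binom INX$, we get
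$$
\rank\Res_{\la_0}N=\rank\Res_{\la_0}M+\ord_{\la_0}\det X.
$$
Thus $\Delta_M\det X$ is entire, and its zeros are the poles of $N$ counted with the ranks of the residues. By (C), $\Delta_M$ has order at most $1/2$. The function $\det X$ is tame, so averaging as in Lemma~\ref{lem:tame} shows that $\Delta_M\det X$ also has order at most $1/2$. Hadamard's theorem finishes the proof.
\end{proof}

\section{Proof of Sufficiency}

We prove sufficiency in Theorem~\ref{thm:weyl} by induction on $m$.

\begin{lem}
Theorem~\ref{thm:weyl} holds for $m=2$.
\end{lem}

\begin{proof}
Define $2\times2$ matrices $X$ and $Y$ by
$$
Xu:=(U_1+U_2,\ V_1-V_2)^\top,\qquad Yu:=(V_1+V_2,\ U_2-U_1)^\top.
$$
For the zero potential,
$$
U_1^0=U_2^0=\frac{u_1+u_2}{2\cosh\tau\ell},\qquad V_1^0=-V_2^0=\frac{\tau(u_2-u_1)}{2\sinh\tau\ell}.
$$
So Lemma~\ref{lem:peel}(i) gives
$$
X=e^{-\tau\ell}\begin{pmatrix}1&0\\0&\tau\end{pmatrix}\left[\begin{pmatrix}2&2\\-2&2\end{pmatrix}+o(1)\right],\qquad
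N:=YX^{-1}=\begin{pmatrix}o(\tau)&o(1)\\o(1)&o(\tau^{-1})\end{pmatrix}.
$$
We have $\im\,(Xu)^\dagger Yu=2\im(\overline{U_1}V_1+\overline{U_2}V_2)$, so $N\in\cN$ by Lemma~\ref{lem:peel}(ii). Lemma~\ref{lem:count} and (C) give $\Delta_N=o(\tau e^{L\tau})\cdot\tau e^{-L\tau}=o(\tau^2)$. Hence $N$ has no poles, and $N=A+B\la$. The asymptotics force $N=\diag\{-2h,0\}$ with $h\in\mathbb R$.

This means that $U_1=U_2$ and $-V_1-V_2=hU_1$. So $y_1$ and $y_2$ satisfy the matching conditions at the midpoint of $G$. Together they form a solution on $G$ with boundary values $u$ and boundary quasi-derivatives $Mu$. Thus $M$ is the Weyl matrix of the potential given by $\si_1$, $\si_2$ and $h$.
\end{proof}

Now let $m\ge3$, and assume the theorem for trees with $m-1$ boundary vertices. Let $v$ be the internal end of $e_1$, and let $G'$ be obtained from $G$ by removing $e_1$. The tree $G'$ has boundary vertices $v_2,\dots,v_m$, length $L-\ell$ and diameter at most $D$, and $v$ is an internal vertex of it. Write $C,S,C^{[1]},S^{[1]}$ for the values at $x=\ell$ of the solutions for $\si_1$. Define
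$$
Xu:=(-V_1,u_2,\dots,u_m)^\top,\qquad Yu:=(U_1,(Mu)_2,\dots,(Mu)_m)^\top,\qquad W:=C^{[1]}+M_{11}S^{[1]}.
$$
Then $\det X=-W$. By \eqref{lead},
$$
W^0=\tau\Phi_1^0(v)\coth\tau\ell-\frac{\tau}{\sinh\tau\ell}=-\Bigl(2-\frac2{\deg v}+o(1)\Bigr)\tau e^{-\tau\ell}.
$$
By Lemma~\ref{lem:peel}(i), $W=W^0(1+o(1))$. So $N:=YX^{-1}$ is well defined, and $N\in\cN$ by Lemma~\ref{lem:peel}(ii). A direct calculation gives, for $j,k\ge2$,
\begin{equation}\label{N}
N_{11}=-\frac{C+M_{11}S}W,\quad N_{1k}=-\frac{M_{1k}}W,\quad N_{j1}=-\frac{M_{j1}}W,\quad N_{jk}=M_{jk}-\frac{M_{j1}M_{1k}S^{[1]}}W.
\end{equation}
Let $M':=[N_{jk}]_{j,k=2}^m\in\cN$.

Suppose for a moment that $M$ is the Weyl matrix of a pair $(\si,h)$ with $\si_{e_1}=\si_1$. Then $V_1=0$ means $\partial_{e_1}y(v)=0$, so $M'$ is the Weyl matrix of the restriction of $(\si,h)$ to $G'$. In particular, $M^0$ and $\si_1=0$ produce the Weyl matrix of the zero potential on $G'$.

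\begin{lem}\label{lem:step1}
$M'$ is a Weyl matrix of some $q'\in W_2^{-1}(G')$. The matrices $N$ and $M'$ have the same poles, and their residues have equal ranks.
\end{lem}

\begin{proof}
We check (A)--(C) for $M'$ on $G'$. By \eqref{ell}, \eqref{CS}, Lemma~\ref{lem:alg}(ii) and Lemma~\ref{lem:peel}(i), the functions
$$
\tau^{-1}e^{2\tau\ell}M_{j1},\qquad \tau^{-1}e^{2\tau\ell}M_{1k},\qquad e^{-\tau\ell}S^{[1]},\qquad \tau^{-1}e^{\tau\ell}W
$$
belong to $\cA_{a-2\ell}$. Modulo $\cH_{a-2\ell}$, they equal their counterparts for the zero potential. The last one is invertible. Hence $\tau^{-1}M_{j1}M_{1k}S^{[1]}/W$ differs from its counterpart by an element of $e^{-2\tau\ell}\cH_{a-2\ell}\subset\cH_a$. This proves (A). Condition (B) follows from \eqref{N} and the inequality $d_{j1}+d_{1k}-2\ell\ge d_{jk}$.

By Lemma~\ref{lem:count},
$$
\Delta_N=\const\cdot\Delta_MW=o(\tau^{4-m}e^{(L-\ell)\tau}).
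$$
The residues of $M'$ are submatrices of those of $N$. So $\Delta_N/\Delta_{M'}$ is a product of linear factors with real zeros bounded below. Its modulus is at least $c\tau^2$ for large $\tau$, unless the product is empty. In particular, $M'$ satisfies (C) on $G'$, and it is a Weyl matrix by the induction hypothesis. Now \eqref{Dasym} gives $|\Delta_{M'}|\asymp\tau^{2-m}e^{(L-\ell)\tau}$. Therefore $\Delta_N/\Delta_{M'}=o(\tau^2)$, and the product is empty.
\end{proof}

Extend a representative of $q'$ to $G$ by taking $\si_1$ on $e_1$. Let $M^*$ be the Weyl matrix of the resulting potential $q$. Construct $N^*$ from $M^*$ and $\si_1$ by the formulas \eqref{N}. After adding real constants to $M^*_{kk}$, $k\ge2$, we may assume that the lower right block of $N^*$ is $M'$.

\begin{lem}\label{lem:step2}
$M=M^*$.
\end{lem}

\begin{proof}
The matrix $M^*$ satisfies (A)--(C), and it satisfies \eqref{match} by \eqref{decay}. So Lemma~\ref{lem:peel}(i) applies to it. Green's formula on $G'$ shows that $N^*\in\cN$. Hence the conclusion of Lemma~\ref{lem:step1} about poles and ranks also holds for $N^*$.

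Let $\{\la_n',\al_n'\}$ be the spectral data of $q'$. A nonnegative matrix with lower right block $\al_n'$ and the same rank as $\al_n'$ has the form
\begin{equation}\label{resid}
\begin{pmatrix}\xi^\dagger\al_n'\xi&\xi^\dagger\al_n'\\ \al_n'\xi&\al_n'\end{pmatrix},\qquad \xi\in\mathbb C^{m-1}.
\end{equation}
Both $-\Res_{\la_n'}N$ and $-\Res_{\la_n'}N^*$ have this form. Put $b_k:=N_{1k}-N_{1k}^*$, $k\ge2$. By \eqref{defal} and \eqref{resid}, there are elements $f_n$ of the eigenspaces of $q'$ such that the functions
$$
b_k(\la)-\frac{\partial f_n(v_k)}{\la_n'-\la},\qquad k=\overline{2,m},
$$
are holomorphic at $\la_n'$. By \eqref{offd} and \eqref{N}, both $N_{1k}$ and $N^*_{1k}$ equal $-(1+o(1))M_{1k}^0/W^0$. Therefore
\begin{equation}\label{bk}
b_k=o\bigl(e^{-\tau d(v,v_k)}\bigr).
\end{equation}

Fix $n$. We construct a solution $y(\cdot,\la)$ on $G'$ that is entire in $\la$ and equals $\overline{f_n}$ at $\la=\la_n'$. On the edges at $v$, give $y$ the Cauchy data of $\overline{f_n}$ at $v$, and then move away from $v$. On reaching an internal vertex $w$, continue $y$ continuously. Put $\partial_ey(w):=\partial_e\overline{f_n}(w)$ on all outgoing edges but one, and determine the last quasi-derivative from \eqref{mc}. By Proposition~\ref{prop:CS}, the functions $y(v_k,\la)$ are tame and
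\begin{equation}\label{yk}
y(v_k,-\tau^2)=O\bigl(e^{\tau d(v,v_k)}\bigr).
\end{equation}

Consider the tame function $E(\la):=\sum_{k=2}^mb_k(\la)\,y(v_k,\la)$. For every $p$, Green's formula gives
$$
\sum_{k=2}^m\partial f_p(v_k)\,y(v_k,\la)=(\la_p'-\la)\int_{G'}f_p\,y(\cdot,\la)\,dx.
$$
Hence $E$ is entire. Since $y(v_k,\la_n')=0$ for all $k$, we also get $E(\la_n')=\int_{G'}|f_n|^2dx$. By \eqref{bk} and \eqref{yk}, $E(-\tau^2)\to0$. Lemma~\ref{lem:tame} gives $E\equiv0$, so $f_n=0$.

Thus the blocks $\xi^\dagger\al_n'$ in \eqref{resid} are the same for $N$ and $N^*$. Then so are the entries $\xi^\dagger\al_n'\xi$. It follows that $N-N^*=A+B\la$. The lower right block of this difference is zero. The remaining entries of $N$ and $N^*$ tend to zero by \eqref{N} and Lemma~\ref{lem:peel}(i). Hence $N=N^*$. The graphs of $N$ and $N^*$ are the images of the graphs of $M$ and $M^*$ under the same invertible matrix $\mathcal T(\la)$, so $M=M^*$.
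\end{proof}

Theorem~\ref{thm:weyl} is proved.

\begin{proof}[Proof of existence in Theorem~\ref{thm:sc}]
Define $M$ by \eqref{herg} with $B=0$. By condition~3 and Lemma~\ref{lem:dict}(i), the off-diagonal entries of $A$ can be chosen so that (B) holds. This choice is Hermitian, because the series in \eqref{herg} is Hermitian for real $\la$. Condition~2 and Lemma~\ref{lem:dict}(ii) give (A).

By \eqref{weak}, there is $\varepsilon\in(0,\pi/L)$ such that $\theta_p\ge x_p:=\theta_p^0-\varepsilon>1$ for $p\ge p_0$. Since $x_p=\pi p/L+O(1)$, the product $\Delta_M$ converges, and the mean value theorem gives
$$
\sum_{p\ge p_0}\log\frac{1+\tau^2/\theta_p^2}{1+\tau^2/(\theta_p^0)^2}\le\sum_{p\ge p_0}\frac{2\varepsilon\tau^2}{x_p(x_p^2+\tau^2)}=\frac{2\varepsilon L}\pi\log\tau+O(1).
$$
As $2\varepsilon L/\pi<2$, condition (C) follows from \eqref{Dasym} for the zero potential. By Theorem~\ref{thm:weyl}, $M$ is a Weyl matrix of some $q$, and $\mathcal S$ is the spectral data of $q$.
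\end{proof}

\section{Uniqueness and Regular Potentials}

Uniqueness is known (see \cite{BW05,Yur05,Bon25}), but the argument for regularity gives it at no extra cost. We begin with one interval $[0,\ell]$. Let $\mu_N:=-C^{[1]}(\ell)/S^{[1]}(\ell)$ be the Weyl function for the condition $y^{[1]}(\ell)=0$.

\begin{lem}\label{lem:edge}
Let $\si,\tilde\si\in L_2(0,\ell)$ be real, $\eta:=\si-\tilde\si$, and $a>0$.

(i) If $\mu_N-\tilde\mu_N\in\const+\cH_{2\ell}$, then $\eta\in W_2^1(0,\ell)$. If $\mu_N-\tilde\mu_N\in\const+\cO_{2\ell}$, then $\eta$ is constant.

(ii) If $\eta\in W_2^1$ and $\eta(0)+\eta(\ell)=0$, then $\mu_N-\tilde\mu_N\in\const+\cH_a$.

(iii) If $\eta\in W_2^1$ and $\eta(0)=\eta(\ell)=0$, then $\Lambda_e-\tilde\Lambda_e\in\cH_a$.
\end{lem}

\begin{proof}
Solutions $y$, $\tilde y$ of the two equations satisfy
\begin{equation}\label{wr}
(y^{[1]}\tilde y-y\tilde y^{[1]})'=-\eta\,(y\tilde y)'.
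\end{equation}
Take $y:=C+\mu_NS$, the analogous $\tilde y$, and $P:=y\tilde y$. Then $\mu_N-\tilde\mu_N=\int_0^\ell\eta P'dx$. We apply \eqref{CS} from the right endpoint. Modulo $\cH_a$, uniformly in $x$,
\begin{equation}\label{ymod}
e^{\tau x}y\equiv\frac{1+e^{-2\tau(\ell-x)}}{1+e^{-2\tau\ell}},\qquad
-\tau^{-1}e^{\tau x}y^{[1]}\equiv\frac{1-e^{-2\tau(\ell-x)}}{1+e^{-2\tau\ell}},
\end{equation}
and likewise for $\tilde y$.

(i) We have $P'=y^{[1]}\tilde y+y\tilde y^{[1]}+(\si+\tilde\si)P$. So, by \eqref{ymod}, each of the functions $P$ and $-P'/(2\tau)$ has the form
$$
e^{-2\tau x}+\int_{2x}^{2\ell}p(x,t)e^{-\tau t}dt+(1+|\si(x)|+|\tilde\si(x)|)\,\cO_{2\ell},
$$
with a square integrable kernel $p$ and with $\cO_{2\ell}$ uniform in $x$. Hence, for $g\in L_2(0,\ell)$, modulo $\cO_{2\ell}$,
$$
\int_0^\ell gP\,dx\equiv\int_0^{2\ell}(\mathcal V_0g)e^{-\tau t}dt,\qquad
\int_0^\ell gP'dx\equiv-2\tau\int_0^{2\ell}(\mathcal V_1g)e^{-\tau t}dt.
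$$
Both operators have the Volterra form $g\mapsto\frac12g(t/2)+\int_0^{t/2}p(x,t)g(x)\,dx$, so they map $L_2(0,\ell)$ bijectively onto $L_2(0,2\ell)$.

Let $\mu_N-\tilde\mu_N=c+\int_0^{2\ell}\psi e^{-\tau t}dt+\cO_{2\ell}$. Put $\eta_1(x):=-c-\int_0^x\mathcal V_0^{-1}\psi$. Integrating by parts and using $P(0)=1$ and $P(\ell)\in\cO_{2\ell}$, we get $\int_0^\ell(\eta-\eta_1)P'dx\in\cO_{2\ell}$. By Lemma~\ref{lem:alg}(ii), $\mathcal V_1(\eta-\eta_1)=0$. So $\eta=\eta_1$, which proves both claims.

(ii) Integration by parts gives $\mu_N-\tilde\mu_N=-\eta(0)+\eta(\ell)P(\ell)-\int_0^\ell\eta'P\,dx$. The integrals of $\eta'$ against $e^{-2\tau x}$ and $e^{-2\tau(2\ell-x)}$ belong to $\cH_a$. So \eqref{ymod} gives, modulo $\cH_a$,
$$
\mu_N-\tilde\mu_N\equiv-\eta(0)+\Bigl(4\eta(\ell)-2\int_0^\ell\eta'dx\Bigr)\frac{e^{-2\tau\ell}}{(1+e^{-2\tau\ell})^2}=-\eta(0).
$$

(iii) By \eqref{wr}, the entries of $\Lambda_e-\tilde\Lambda_e$ equal $-\int_0^\ell\eta'y\tilde y\,dx$, where now $y$ and $\tilde y$ have end values $(1,0)$ or $(0,1)$. By \eqref{CS}, uniformly modulo $\cH_a$, we have $y\tilde y\equiv A_1e^{-2\tau x}+A_2e^{-2\tau(\ell-x)}+A_3$, with $A_i\in\cA_a$ independent of $x$. The first two terms contribute elements of $\cH_a$. The third contributes nothing, since $\int_0^\ell\eta'dx=0$.
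\end{proof}

\begin{lem}\label{lem:reg}
Let $q,\tilde q\in W_2^{-1}(G)$, $a>D$, and $M-\tilde M\in\const+\cH_a$. Then $q-\tilde q$ is the sum of a function from $L_2(G)$ and of $\de$-functions at vertices of degree at least three. If $M-\tilde M$ is constant, then $q=\tilde q$.
\end{lem}

\begin{proof}
Again we remove the vertices of degree two and use induction on $m$. For an initial segment $[0,\ell]$ of the edge issuing from $v_j$, \eqref{decay} gives
$$
M_{jj}-\mu_N=\Phi_j^{[1]}(\ell)/S^{[1]}(\ell)\in\cO_{2\ell}.
$$
So if $2\ell\le a$, Lemma~\ref{lem:edge}(i) shows that $\eta=\si-\tilde\si\in W_2^1(0,\ell)$. For $m=2$, apply this from both ends with $\ell$ slightly larger than $L/2$. The two segments overlap, and the claim follows.

For $m\ge3$, take $e_1$, $v$ and $\ell$ as in Section~6. Change the representative of $q$ by a constant on $e_1$ so that $\eta(0)+\eta(\ell)=0$. By \eqref{N}, the restriction $q'$ to $G'$ has the Weyl matrix
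$$
M'_{jk}=M_{jk}-\tau e^{-2\tau\ell}\,\frac{g_jg_k}{g_1},\qquad g_1:=\frac{e^{2\tau\ell}}\tau(M_{11}-\mu_N),\quad g_k:=\frac{e^{2\tau\ell}}\tau M_{1k}\quad(k\ge2).
$$
As in Lemma~\ref{lem:step1}, all $g_k$ belong to $\cA_{a-2\ell}$ and $g_1$ is invertible. By the hypothesis and Lemma~\ref{lem:edge}(ii), the functions $\tau e^{-2\tau\ell}(g_k-\tilde g_k)$, $k\ge1$, belong to $(\const+\cH_a)\cap\cO_{2\ell}$. The constants must vanish, and Lemma~\ref{lem:alg}(ii) gives $g_k-\tilde g_k\in\tau^{-1}\cH_{a-2\ell}$. This set is an ideal in $\cA_{a-2\ell}$. Therefore $M'-\tilde M'\in\const+\cH_a$, and the induction hypothesis applies to $q'-\tilde q'$. It remains to note that $q-\tilde q$ is the sum of $q'-\tilde q'$, of the function $\eta'$ on $e_1$, and of a multiple of $\de_v$.

If $M-\tilde M$ is constant, then $\eta$ is constant on each segment considered, by Lemma~\ref{lem:edge}(i). For $m=2$ this gives $q=\tilde q$. For $m\ge3$, the normalization gives $\eta=0$ on $e_1$. Then $M'-\tilde M'$ is constant, so $q'=\tilde q'$ and $q=\tilde q$.
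\end{proof}

The spectral data determine $M$ up to a constant matrix. So Lemma~\ref{lem:reg} completes the proof of Theorem~\ref{thm:sc}.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $q$ be regular. Let $\tilde\si_e$ be the linear function that agrees with $\si_e$ at both ends of $e$, and let $\tilde h=h$. Then $\tilde q$ is a model potential. By Lemma~\ref{lem:edge}(iii), $\tau^{-1}(\Lambda-\tilde\Lambda)$ lies in the ideal $\tau^{-1}\cH_a$ of $\cA_a$. Hence $M-\tilde M\in\cH_a$ by \eqref{schur}, and Lemma~\ref{lem:dict}(iii) gives condition~$2'$.

Conversely, condition~$2'$ implies condition~2, by Proposition~\ref{prop:nc} applied to $\tilde q$. Theorem~\ref{thm:sc} provides a potential $q$ with the spectral data $\mathcal S$. By Lemmas~\ref{lem:dict}(iii) and~\ref{lem:reg}, $q$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Here $d_{jk}=2\pi$ for all $j\ne k$, so $R$ is diagonal on $(-2\pi,2\pi)$ exactly when condition~3 holds. It suffices to derive conditions 1 and $2'$ from \textsc{Asymptotics}.

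That hypothesis says that $\mathcal S$ and the data of a model potential $\tilde q$ obey formulas (2.4), (2.5) of \cite{Bon20} with the same coefficients. Below, $K_s$ denotes various square summable sequences. The numbers $\theta_p$ form clusters of fixed sizes near the points $\omega=s-\frac12$ and $\omega=s$, $s\in\mathbb N$. Within a cluster they equal $\omega+z/(\pi s)+K_s/s$, where $z$ runs over a finite set, and the weights are $O(s^2)$. The total weight of a cluster differs from that for $\tilde q$ by $sK_s$. The total weight of its part with a given $z$ differs by $s^2K_s$.

Condition~1 and the inclusion $\mathcal S\in SD$ are now clear. The sums $\sum\al_n(\rho_n-\omega)^i$ over a cluster differ from those for $\tilde q$ by $sK_s$ for $i=0,1,2$. Expanding $\rho^{-1}\sin\rho t$ at $\rho=\omega$ to second order, we find that the cluster contributes
$$
K_s\sin\omega t+K_s\,t\cos\omega t+K_s\,t^2\sin\omega t+O(s^{-2})
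$$
to $R-\tilde R$, uniformly on bounded intervals. The sum over all clusters converges in $L_2(-a,a)$.
\end{proof}

\section{Sharpness of the Conditions}

All examples in this section are obtained by changing the spectral data of the zero potential.

\smallskip
{\bf Condition 1 cannot be omitted.} Add one new point with the weight $\diag\{1,0,\dots,0\}$. Conditions 2 and 3 are preserved. However, $\theta_p=\theta_{p-1}^0$ for large $p$, so condition~1 fails by \eqref{Dasym}. If $G$ is an interval, then $\theta_p-\theta_p^0=-\pi/L$ for large $p$. So equality cannot be allowed in \eqref{weak}.

\smallskip
{\bf Condition 2 cannot be omitted, and $a=D$ is not enough.} On a star with equal edges, conjugate all the matrices $\al_n^0$ by $\diag\{-1,1,\dots,1\}$. Conditions 1 and 3 hold, and $R=R^0$ on $(-D,D)$. A potential with these data would have $M_{12}=-M_{12}^0$, which contradicts \eqref{lead}.

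\smallskip
{\bf Condition 3 cannot be omitted.} The first eigenfunction is positive inside $G$, so all entries of $\al_1^0$ are nonzero. Replacing $\al_1^0$ by $2\al_1^0$ preserves conditions 1 and 2 and violates condition~3.

\smallskip
{\bf All boundary vertices are needed.} The eigenvalues and the upper left $(m-1)\times(m-1)$ blocks of the weight matrices already determine the potential \cite{Yur05}. One might therefore expect conditions 1--3, restricted to $j,k<m$, to characterize these smaller data. This is false.

\begin{prop}
On the star with three edges of length $\pi$, there is a collection of eigenvalues and nonnegative $2\times2$ matrices that satisfies conditions 1--3 for $j,k\le2$ and corresponds to no $q\in W_2^{-1}(G)$.
\end{prop}

\begin{proof}
For the zero potential, the eigenvalues $(s-\frac12)^2$ are simple, and their blocks are multiples of $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. The eigenvalues $s^2$ are double, and their blocks have rank two. At $\la=1/4$, replace $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}2&1\\1&1/2\end{smallmatrix}\right)$. The ranks and the function $R_{12}$ do not change, and $R$ changes by a smooth function. So conditions 1--3 hold.

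Suppose that these data correspond to a potential. Let $S_j$ be the solution $S$ on the edge issuing from $v_j$. Every $s^2$ is a multiple eigenvalue. On a star with three edges this is possible only if $S_j(\pi,s^2)=0$ for all $j$. By Proposition~\ref{prop:CS} and Liouville's theorem, $S_j(\pi,\la)=\rho^{-1}\sin\rho\pi$ for all $j$. In particular, $S_j(\pi,1/4)=2$. Continuity at the center now shows that an eigenfunction $f$ for $\la=1/4$ has $\partial f(v_1)=\partial f(v_2)$. So the two diagonal entries of the block are equal, a contradiction.
\end{proof}

\end{document}
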